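\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.0in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\title{\bf Double Higgs production in association with a vector boson beyond leading order in Effective Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Next-to-next-to-leading order (NNLO) QCD predictions for $pp\to Vhh$, $V=W^\pm,Z$, in effective field theory are so far inclusive. They are limited to the leading-order Higgs Effective Field Theory (HEFT) and to terms linear in the dimension-six coefficients of the Standard Model Effective Field Theory (SMEFT). We lift these restrictions for the Drell-Yan-type contribution. We derive the distribution in $m_{Vhh}$ and $m_{hh}$ as an elementary function multiplying the Drell-Yan spectrum, valid at every order in $\alpha_s$. It contains any number of tree-level insertions of the CP-even, chirality-conserving electroweak operators of the next-to-leading-order HEFT and of the dimension-six SMEFT. For $W^\pm hh$ we add the bosonic dimension-eight operators and give the fully differential cross section. Combining the result with published NNLO integrals, we obtain $W^\pm hh$ cross sections at $\mathcal O(1/\Lambda^4)$ for the Higgs-sector operators with at most two derivatives, and bound the $K$-factor on the whole leading-order HEFT parameter space. We also correct the existing linear SMEFT predictions: the $C_{\varphi\Box}$ coefficient for $W^\pm hh$ decreases by $42\%$ and the $C_{\varphi D}$ coefficient changes sign.
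\end{abstract}

\section{Introduction}

Higgs boson pair production at the High-Luminosity LHC will constrain the Higgs potential and test whether the Higgs boson belongs to an $SU(2)_L$ doublet. Production in association with a weak boson has a small rate, but it separates the $WWhh$ and $ZZhh$ interactions. In the Standard Model (SM) it is known at leading order (LO) \cite{Djouadi} and at next-to-next-to-leading order (NNLO) in QCD, both inclusively \cite{Baglio,Update} and differentially \cite{Li}. The inclusive calculations treat the process as Drell-Yan production of a virtual boson followed by its decay, as was done for $Vh$ in Ref.~\cite{Brein}. We use the same idea.

The most precise effective field theory (EFT) predictions are those of Gr\"ober, Ryczkowski and Sacchi \cite{GRS}. They give inclusive NNLO cross sections in the LO Higgs Effective Field Theory (HEFT) and at $\mathcal O(1/\Lambda^2)$ in the Standard Model Effective Field Theory (SMEFT). Differential predictions and the next-to-leading-order (NLO) HEFT operators are left open there. Higgs-strahlung diagrams with LO HEFT couplings are also part of the NLO QCD calculation of $hhjj$ production in Ref.~\cite{Braun}. Dimension-eight quartic operators have been simulated for $Zhh$ at LO in QCD \cite{Cappati}, and the linear dimension-six corrections to $e^+e^-\to Zhh$ are given in Ref.~\cite{Barklow}. The crossed amplitude $VV\to hh$ is known in the NLO HEFT \cite{Herrero} and at dimension eight \cite{Dedes}.

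In this work we derive one closed formula, Eq.~\eqref{eq:closed}, which extends the Drell-Yan-type part of Ref.~\cite{GRS} in three directions. It includes the NLO HEFT operators. It is exact in the dimension-six coefficients and, for $W^\pm hh$, includes the bosonic dimension-eight operators. It is also differential. Its only QCD input is the Drell-Yan spectrum, which is known through N$^3$LO \cite{Hamberg,N3LO}. The formula implies exact relations among the inclusive coefficients. These give new NNLO predictions at $\mathcal O(1/\Lambda^4)$ and show that some of the SMEFT coefficients of Ref.~\cite{GRS} need to be corrected.

The calculation is analytic. All numbers below follow by algebra from published tables, and for the remaining operators we provide the integrand but no hadronic numbers. We do not compute electroweak loops, which a complete NLO HEFT prediction also requires. Nor do we extend the contributions induced by heavy-quark loops, in particular $gg\to Zhh$, for which Ref.~\cite{GRS} remains the reference.

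Section~\ref{sec:EFT} reduces both EFTs to a common Lagrangian. The cross section is derived in Sec.~\ref{sec:cxn} and applied in Sec.~\ref{sec:results}. Section~\ref{sec:conclusion} contains our conclusions.

\section{Effective Field Theory Setup}\label{sec:EFT}

As in Ref.~\cite{GRS}, we assume CP conservation and massless light quarks, and we drop operators with gluons or leptons. We also drop the chirality-flipping and right-handed charged-current operators, which minimal flavour violation suppresses. The inputs are $m_W$, $m_Z$, $m_h$ and $v=(\sqrt2G_F)^{-1/2}$. We use unitary gauge and the convention $D_\mu=\partial_\mu+igW^I_\mu\sigma^I/2+\dots$

Light quarks then enter only through chiral colour-singlet currents $J_f^\mu$. For $V=W^\pm$ there is a single left-handed current, which includes the CKM matrix. For $V=Z$ the label $f$ runs over flavours and chiralities.

At lowest electroweak order one current is inserted, and the electroweak part of a diagram is a tree. A vertex with one vector leg and otherwise only Higgs legs is CP-odd. A vector line can therefore end only on the current or on the external $V$, so each tree contains one unbranched vector line. Hence only the $h^3$ vertex and vertices with at most two vector and two Higgs legs contribute. We show below that in both EFTs these are contained in
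\begin{align}
\mathcal L={}&\frac12(\partial h)^2-\frac{m_h^2}{2}h^2-\kappa_\lambda\frac{m_h^2}{2v}h^3
-\frac14N_{ab}(h)F^a_{\mu\nu}F^{b\mu\nu}+\frac{m^2}{2}\mathcal F(h)V_\mu V^\mu\nonumber\\
&+L_a(h)F^{a\mu\nu}\partial_\mu h\,V_\nu+\sum_fJ_f^\mu\big[g_f(h)V_\mu+e_fA_\mu\big]
+\frac{\eta\,(V\!\cdot\partial h)^2+\delta\,V^2(\partial h)^2}{2v^2}\nonumber\\
&+\frac1{2v^2}\Big[\zeta^{(1)}_{ab}F^a_{\mu\rho}F^{b\ \rho}_{\nu}\,\partial^\mu h\,\partial^\nu h
+\frac12\zeta^{(2)}_{ab}F^a_{\mu\nu}F^{b\mu\nu}(\partial h)^2\Big].\label{eq:L}
\end{align}
Here $m=m_V$, the $F^a$ are abelian field strengths, and the matrices are symmetric. For $V=Z$ the indices take the values $a,b\in\{V,\gamma\}$. For $V=W^\pm$ the photon is absent and a sum over the two real components is understood. We expand
\begin{equation}
\mathcal F=1+2\kappa_V\frac hv+\kappa_{2V}\frac{h^2}{v^2},\quad
N=1-w\frac hv-\tilde w\frac{h^2}{2v^2},\quad
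g_f=g_f^{(0)}+g_f^{(1)}\frac hv+g_f^{(2)}\frac{h^2}{2v^2}.\label{eq:expand}
\end{equation}

The term $L_a$ can be removed exactly. Substitute $V\to f^V(h)V$ and $A\to A+f^\gamma(h)V$, where
\begin{equation}
N_{ab}\,f^{b\prime}=L_af^V,\qquad f^V(0)=1,\quad f^\gamma(0)=0 .
\end{equation}
Each $F^a$ acquires a term $f^{a\prime}\Omega$, with $\Omega_{\mu\nu}=\partial_\mu hV_\nu-\partial_\nu hV_\mu$. The differential equation cancels the terms linear in $\Omega$. The quadratic terms add up to $\frac14f^{a\prime}N_{ab}f^{b\prime}\,\Omega^2$, where $\Omega^2=2[V^2(\partial h)^2-(V\!\cdot\partial h)^2]$. Up to vertices with three or more Higgs legs we recover Eq.~\eqref{eq:L} with $L_a=0$ and
\begin{gather}
N_{VV}\to f^aN_{ab}f^b,\quad N_{\gamma V}\to N_{\gamma b}f^b,\quad
\mathcal F\to(f^V)^2\mathcal F,\quad g_f\to g_ff^V+e_ff^\gamma,\nonumber\\
\delta\to\delta+v^2\sum_aL_a(0)^2,\qquad\eta\to\eta-v^2\sum_aL_a(0)^2 .\label{eq:redef}
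\end{gather}
From Sec.~\ref{sec:cxn} on, all couplings are those obtained after this step.

\subsection{SMEFT}

We use the Warsaw basis \cite{Warsaw} and the dimension-eight basis of Ref.~\cite{Murphy}, and absorb the powers of $\Lambda$ into the coefficients. Operators are collected into functions of the Higgs field, as in Ref.~\cite{geo}. With $\varphi=(0,\phi)^T/\sqrt2$, the scalar Lagrangian is $\frac12\mathcal Z(\partial\phi)^2-U$, where
\begin{gather}
\mathcal Z=1-2C_{\rm kin}\phi^2+C_+\phi^4,\qquad
U=U_{\rm SM}-\tfrac18C_\varphi\phi^6-\tfrac1{16}C_{\varphi^8}\phi^8,\label{eq:scalar}\\
C_{\rm kin}=C_{\varphi\Box}-\tfrac14C_{\varphi D},\qquad
C_\pm=\tfrac14\big(C^{(1)}_{\varphi^6}\pm C^{(2)}_{\varphi^6}\big).\nonumber
\end{gather}
The canonical field is defined by $dh=\sqrt{\mathcal Z}\,d\phi$, with $h=0$ at the minimum $\phi_0$ of $U$.

\begin{table}[t]
\centering\small\renewcommand{\arraystretch}{1.45}
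\begin{tabular}{|c|c||c|c|}\hline
$\mathcal O_{\varphi^8}$&$(\varphi^\dagger\varphi)^4$&
$\mathcal O^{(1)}_{\varphi^4}$&$(D_\mu\varphi^\dagger D_\nu\varphi)(D^\nu\varphi^\dagger D^\mu\varphi)$\\
$\mathcal O^{(1)}_{\varphi^6}$&$(\varphi^\dagger\varphi)^2(D_\mu\varphi^\dagger D^\mu\varphi)$&
$\mathcal O^{(2)}_{\varphi^4}$&$(D_\mu\varphi^\dagger D_\nu\varphi)(D^\mu\varphi^\dagger D^\nu\varphi)$\\
$\mathcal O^{(2)}_{\varphi^6}$&$(\varphi^\dagger\varphi)(\varphi^\dagger\sigma^I\varphi)(D_\mu\varphi^\dagger\sigma^ID^\mu\varphi)$&
$\mathcal O^{(3)}_{\varphi^4}$&$(D_\mu\varphi^\dagger D^\mu\varphi)^2$\\
$\mathcal O_{W^2\varphi^4}$&$(\varphi^\dagger\varphi)^2W^I_{\mu\nu}W^{I\mu\nu}$&
$\mathcal O^{(1)}_{W^2\varphi^2D^2}$&$(D^\mu\varphi^\dagger D^\nu\varphi)W^I_{\mu\rho}W_\nu^{I\,\rho}$\\
$\mathcal O_{W\varphi^4D^2}$&$i(\varphi^\dagger\varphi)(D^\mu\varphi^\dagger\sigma^ID^\nu\varphi)W^I_{\mu\nu}$&
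$\mathcal O^{(2)}_{W^2\varphi^2D^2}$&$(D^\mu\varphi^\dagger D_\mu\varphi)W^I_{\nu\rho}W^{I\nu\rho}$\\\hline
\end{tabular}
\caption{Bosonic dimension-eight operators retained for $W^\pm hh$ production.}\label{tab:ops}
\end{table}

Table~\ref{tab:ops} lists the CP-even bosonic dimension-eight operators without a dual field strength that contribute to $W^\pm hh$. The others have no term with exactly two vector fields, both charged. Operators with a dual field strength are discussed in Sec.~\ref{sec:angular}. Setting the neutral vector fields to zero gives $D_\mu\varphi=(ig\phi W^+_\mu/2,\ \partial_\mu\phi/\sqrt2)^T$, and we read off
\begin{gather}
\mathcal F=\frac{\phi^2}{v^2}\big(1+C_-\phi^4\big),\qquad
N\propto1-2C_{\varphi W}\phi^2-C_{W^2\varphi^4}\phi^4,\qquad
g_f=-\frac{\sqrt2m_W}{v}\big(1+C^{(3)}_{\varphi q}\phi^2\big),\nonumber\\
L=-\frac g4C_{W\varphi^4D^2}\phi^3,\qquad
\eta=m_W^2v^2\big(C^{(1)}_{\varphi^4}+C^{(2)}_{\varphi^4}\big),\qquad
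\delta=m_W^2v^2C^{(3)}_{\varphi^4},\nonumber\\
\zeta^{(1)}=v^2C^{(1)}_{W^2\varphi^2D^2},\qquad\zeta^{(2)}=2v^2C^{(2)}_{W^2\varphi^2D^2}.\label{eq:Wmatch}
\end{gather}
The normalisation is $N(\phi_0)=1$, and muon decay fixes $\phi_0$ through $\mathcal F(\phi_0)=1$. These relations are exact for the dimension-six Lagrangian, and hold through $\mathcal O(1/\Lambda^4)$ when the dimension-eight terms are added.

For $Zhh$ we give the matching of the dimension-six Lagrangian. With $X=gW^3-g'B$, the relevant terms are
\begin{align}
&-\tfrac14(1-2C_{\varphi W}\phi^2)(W^3_{\mu\nu})^2-\tfrac14(1-2C_{\varphi B}\phi^2)(B_{\mu\nu})^2-\tfrac12C_{\varphi WB}\phi^2W^3_{\mu\nu}B^{\mu\nu}\nonumber\\
&+\tfrac18\phi^2\big(1+\tfrac12C_{\varphi D}\phi^2\big)X^2
-\sum_fJ_f\cdot\Big[gT_3W^3+g'YB+\tfrac12\phi^2\big(2T_3C^{(3)}_{\varphi q}-C_f\big)X\Big],
\end{align}
where $C_f$ is $C^{(1)}_{\varphi q}$, $C_{\varphi u}$ or $C_{\varphi d}$. They take the form \eqref{eq:L} after the substitution
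\begin{equation}
gW^3=eA+\vartheta g_ZZ,\qquad g'B=eA-(1-\vartheta)g_ZZ,\label{eq:neutral}
\end{equation}
with the constants $e$, $g_Z$ and $\vartheta$ fixed by $N_{ab}(0)=\delta_{ab}$.

\subsection{HEFT}

We use the NLO basis of Ref.~\cite{Brivio}. In unitary gauge its building blocks are $\mathbf T=\sigma^3$, $\mathbf V_\mu=\frac i2(gW^1_\mu\sigma^1+gW^2_\mu\sigma^2+X_\mu\sigma^3)$ and $\mathbf W_{\mu\nu}=W^I_{\mu\nu}\sigma^I/2$. The LO Lagrangian and the operator $\mathcal P_T$ provide $\kappa_\lambda$ and independent functions $\mathcal F$ for $W$ and $Z$. The operators that couple a quark vector current to $\mathbf V_\mu$ provide the functions $g_f(h)$.

Eleven further CP-even bosonic operators contain vertices of the required type. Keeping their labels, but absorbing normalisations and derivatives of the Higgs functions, they read
\begin{align}
\Delta\mathcal L={}&\tfrac14\mathcal F_W(W^I_{\mu\nu})^2+\tfrac14\mathcal F_B(B_{\mu\nu})^2
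+\tfrac12\mathcal F_1B^{\mu\nu}{\rm Tr}(\mathbf{TW}_{\mu\nu})+\tfrac14\mathcal F_{12}[{\rm Tr}(\mathbf{TW}_{\mu\nu})]^2\nonumber\\
&+i\partial_\mu h\big[\mathcal F_4B^{\mu\nu}{\rm Tr}(\mathbf{TV}_\nu)+\mathcal F_5{\rm Tr}(\mathbf W^{\mu\nu}\mathbf V_\nu)
+\mathcal F_{17}{\rm Tr}(\mathbf{TW}^{\mu\nu}){\rm Tr}(\mathbf{TV}_\nu)\big]\nonumber\\
&+\frac{\partial^\mu h\partial^\nu h}{v^2}\big[c_8{\rm Tr}(\mathbf V_\mu\mathbf V_\nu)+c_{22}{\rm Tr}(\mathbf{TV}_\mu){\rm Tr}(\mathbf{TV}_\nu)\big]\nonumber\\
&+\frac{(\partial h)^2}{v^2}\big[c_{20}{\rm Tr}(\mathbf V_\mu\mathbf V^\mu)+c_{21}[{\rm Tr}(\mathbf{TV}_\mu)]^2\big].
\end{align}
All other CP-even electroweak bosonic operators of the basis start with at least three vector or four Higgs fields. Evaluating the traces gives $\zeta^{(i)}=0$ and, for $W^\pm$,
\begin{equation}
N=1-\mathcal F_W,\qquad L=-\tfrac g2\mathcal F_5,\qquad\eta=-g^2c_8,\qquad\delta=-g^2c_{20},
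\end{equation}
where $\mathcal F_W(0)$ has been absorbed into $g$. In the neutral sector
\begin{gather}
N_{33}=1-\mathcal F_W-\mathcal F_{12},\qquad N_{BB}=1-\mathcal F_B,\qquad N_{3B}=-\mathcal F_1,\nonumber\\
L_3=-g_Z\big(\tfrac12\mathcal F_5+\mathcal F_{17}\big),\qquad L_B=-g_Z\mathcal F_4,\nonumber\\
\eta=-g_Z^2(c_8+2c_{22}),\qquad\delta=-g_Z^2(c_{20}+2c_{21}).
\end{gather}
The indices $3,B$ are converted to $Z,\gamma$ with Eq.~\eqref{eq:neutral}.

\section{Cross section at NNLO QCD and beyond}\label{sec:cxn}

The current carries momentum $q$ and produces $V(k)h(p_1)h(p_2)$. We define
\begin{gather}
s=q^2=m_{Vhh}^2,\quad P=p_1+p_2,\quad M^2=P^2=m_{hh}^2,\quad\Delta=\tfrac12(p_1-p_2),\quad u=2k\cdot\Delta,\nonumber\\
n=q\cdot k=\tfrac12(s+m^2-M^2),\quad\ell=\sqrt{n^2-sm^2},\quad d=\sqrt{M^2/4-m_h^2},\quad u_0=\frac{2\ell d}{M}.
\end{gather}
Let $z=\cos\theta$, where $\theta$ is the angle between $\vec p_1$ and $\vec k$ in the $hh$ rest frame. Then $u=-u_0z$. The physical region is $2m_h\le M\le\sqrt s-m$ and $|z|\le1$.

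\subsection{QCD corrections}

Gluons do not couple to the electroweak tree. For any hadronic final state $\mathcal X$, and at any order in $\alpha_s$, the amplitude is therefore
\begin{equation}
\mathcal M=\frac1{v^2}\sum_f\langle\mathcal X|J_{f\mu}|pp\rangle\,\mathcal T_f^{\mu\nu}\epsilon^*_\nu .\label{eq:fact}
\end{equation}
The currents are conserved, apart from the flavour-singlet axial current. Its divergence belongs with the heavy-quark loops in $Zhh$ and is not counted as Drell-Yan type. Only the three polarisations orthogonal to $q$ then contribute. Let $T^f$ be the $3\times3$ matrix of components of $\mathcal T_f$ between linear polarisations of the current and of $V$. It is real, since no propagator can go on shell and widths can be dropped.

Squaring Eq.~\eqref{eq:fact} contracts the Drell-Yan hadronic tensor with $T^f(T^{f'})^T$. The average over the orientation of the $Vhh$ system in its rest frame replaces this matrix by $H_{ff'}/3$ times the identity, where
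\begin{equation}
H_{ff'}={\rm tr}\big[T^f(T^{f'})^T\big].
\end{equation}
Only the trace of the hadronic tensor survives, and the same trace determines the lepton-pair mass spectrum. We normalise it as a luminosity,
\begin{equation}
\mathcal L_{ff'}(s)=\frac1S\sum_{ij}\int_{s/S}^1\frac{dx}{x}\,
\frac{d\mathcal L^{ij}}{d\tau}\bigg|_{\tau=s/(xS)}\Delta^{ff'}_{ij}(x).
\end{equation}
Here $\sqrt S$ is the collider energy and $d\mathcal L^{ij}/d\tau$ is the parton luminosity. The $\Delta_{ij}^{ff'}$ are the Drell-Yan coefficient functions \cite{Hamberg,N3LO} with the electroweak couplings removed. At LO they equal $\delta_{ff'}\delta(1-x)$ in the annihilation channel of $J_f$, up to CKM factors.

The overall constant follows from the Born process. The orientation average of the quark tensor of one chiral current is $\frac{2s}3(-g^{\mu\nu}+q^\mu q^\nu/s)$. The flux gives $1/(2s)$, the spin and colour average $1/12$, and the identical Higgs bosons $1/2$. Thus $d\hat\sigma=H\,d\Phi_3/(72v^4)$, with $d\Phi_3=u_0\,dM^2dz/(128\pi^3s)$, and
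\begin{equation}
\frac{d^3\sigma}{ds\,dM^2\,dz}=\frac{u_0}{9216\,\pi^3v^4s}\sum_{ff'}\mathcal L_{ff'}(s)\,H_{ff'} .\label{eq:triple}
\end{equation}
We take the renormalisation and factorisation scales proportional to $\sqrt s$. All scale, PDF and $\alpha_s$ dependence then resides in $\mathcal L_{ff'}$.

For $W^\pm hh$ the orientation is easily restored. The SM cross section for $pp\to W^*\to e\nu$ is $d\sigma_{\rm DY}/ds=\mathcal L\,m^4s/[36\pi v^4(s-m^2)^2]$. Let $\rho$ be the real part of the spin density matrix of the current at fixed $q$, with unit trace. The part of the lepton distribution that is even in the lepton direction $\hat l$ is proportional to $2(1-\hat l^T\rho\,\hat l)$. In the Collins-Soper frame this quantity is conventionally written as \cite{CS}
\begin{align*}
&1+\cos^2\theta_l+\tfrac12\mathcal A_0(1-3\cos^2\theta_l)+\mathcal A_1\sin2\theta_l\cos\phi_l+\tfrac12\mathcal A_2\sin^2\theta_l\cos2\phi_l\\
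&\quad+\mathcal A_5\sin^2\theta_l\sin2\phi_l+\mathcal A_6\sin2\theta_l\sin\phi_l .
\end{align*}
Comparing the two forms determines $\rho$, and Eq.~\eqref{eq:fact} gives
\begin{gather}
\frac{d\sigma}{d^4q\,dM^2\,dz\,d\mathcal R}=\frac{d\sigma_{\rm DY}}{d^4q}\,
\frac{3u_0(s-m^2)^2}{256\pi^2m^4s^2}\,{\rm tr}\big[\rho\,\mathcal R\,TT^T\mathcal R^T\big],\label{eq:full}\\
\rho=\frac14\begin{pmatrix}2-\mathcal A_0-\mathcal A_2&-2\mathcal A_5&-2\mathcal A_1\\
-2\mathcal A_5&2-\mathcal A_0+\mathcal A_2&-2\mathcal A_6\\
-2\mathcal A_1&-2\mathcal A_6&2\mathcal A_0\end{pmatrix}.\nonumber
\end{gather}
The columns of the rotation $\mathcal R$ are the axes of the $Whh$ system in its rest frame. The third axis points along $\vec k$ and the first along the part of $\vec p_1$ transverse to $\vec k$. The measure $d\mathcal R$ is the normalised Haar measure.

\subsection{EFT corrections}

We now compute $\mathcal T$, omitting the label $f$. Terms proportional to $q^\mu$ or $k^\nu$ are dropped, so that $P^\mu\simeq-k^\mu$ and $P^\nu\simeq q^\nu$. A product such as $kq$ stands for $k^\mu q^\nu$, and $\mathsf g$ stands for $g^{\mu\nu}$.

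The single-Higgs vertex for an incoming vector $a$ of momentum $r$ and an outgoing vector $b$ of momentum $r'$ is
\begin{equation}
\frac iv\big[2\kappa_Vm^2\delta_{aV}\delta_{bV}\,\mathsf g+w_{ab}E(r,r')\big],\qquad
E^{\mu\nu}(r,r')=(r\cdot r')g^{\mu\nu}-r'^\mu r^\nu .\label{eq:vertex}
\end{equation}
It satisfies $r_\mu E^{\mu\nu}=E^{\mu\nu}r'_\nu=0$. With the $s$-channel factors $\chi_V=g^{(0)}/(s-m^2)$ and $\chi_\gamma=e_f/s$, we define
\begin{gather}
\alpha=g^{(1)}+2\kappa_Vm^2\chi_V,\qquad\tilde\alpha=g^{(2)}+2\kappa_{2V}m^2\chi_V,\qquad
D_h=\frac{3\kappa_\lambda m_h^2}{M^2-m_h^2},\nonumber\\
\beta_b=\sum_a\chi_aw_{ab},\qquad\tilde\beta=\sum_a\chi_a\tilde w_{aV},\qquad\omega_i=\sum_a\chi_a\zeta^{(i)}_{aV}.
\end{gather}
Adding the contact and $s$-channel graphs, the current produces one Higgs boson and a vector $b$ of momentum $r$ with amplitude $(i/v)[\alpha\delta_{bV}\mathsf g+\beta_bE(q,r)]$. There are three classes of diagrams.

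\emph{Higgs exchange.} Attaching the trilinear vertex gives $D_h[\alpha\,\mathsf g+\beta_VE(q,k)]$.

\emph{Both Higgs bosons at one vertex.} The factor $\partial^\alpha h\,\partial^\beta h$ becomes $\Theta^{\alpha\beta}=2\Delta^\alpha\Delta^\beta-\frac12P^\alpha P^\beta$, with trace $2m_h^2-M^2$. The $\zeta^{(1)}$ vertex has the structure $(q\Theta k)g^{\mu\nu}-k^\mu(\Theta q)^\nu-(\Theta k)^\mu q^\nu+n\Theta^{\mu\nu}$. Using $q\cdot P=s-n$, $k\cdot P=n-m^2$ and $q\cdot\Delta=u/2$, this class gives
\begin{align}
&\tilde\alpha\,\mathsf g+\tilde\beta E(q,k)-(M^2-2m_h^2)\big[\chi_V\delta\,\mathsf g+\omega_2E(q,k)\big]+\chi_V\eta\big(\tfrac12kq+2\Delta\Delta\big)\nonumber\\
&+\omega_1\big[\tfrac12(sm^2+u^2)\mathsf g-\tfrac12(M^2+n)E(q,k)-u(k\Delta+\Delta q)+2n\Delta\Delta\big].
\end{align}

\emph{Vector exchange.} The exchanged vector $b$ has momentum $r_\pm=\frac12(q+k)\pm\Delta$. Its denominator is $r_\pm^2-m_b^2=a_b\pm u$, with $a_b=n+m_h^2-m_b^2$. The longitudinal part of the propagator drops out next to a tensor $E$, so the numerator is
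\begin{gather}
\mathcal N_b=\lambda_1(m^2\mathsf g-rr)+\lambda_2E(q,r)+\lambda_3E(r,k)+\lambda_4E(q,r)E(r,k),\label{eq:num}\\
(\lambda_1,\lambda_2,\lambda_3)=\delta_{bV}\big(2\kappa_V\alpha,\ 2\kappa_Vm^2\beta_V,\ \alpha w_{VV}\big),\qquad\lambda_4=\beta_bw_{bV}.\nonumber
\end{gather}
The product is $E(q,r)E(r,k)=(q\cdot r)(r\cdot k)\mathsf g-(q\cdot r)kr-(r\cdot k)rq+n\,rr$. Writing $D=r^2-m_b^2$, we have $q\cdot r=x_b+D/2$ and $r\cdot k=y_b+D/2$, where
\begin{equation}
x_b=\tfrac12(s+m_b^2-m_h^2),\qquad y_b=\tfrac12(m^2+m_b^2-m_h^2).
\end{equation}
It follows that
\begin{align}
\frac{\mathcal N_b}{D}={}&\frac{R_0\,\mathsf g+R_1\,rr+R_2\,rq+R_3\,kr}{D}\nonumber\\
&+\tfrac12\big[\lambda_2+\lambda_3+\lambda_4\big(x_b+y_b+\tfrac12D\big)\big]\mathsf g-\tfrac12\lambda_4(rq+kr),\label{eq:partial}
\end{align}
with the $b$-dependent coefficients
\begin{gather}
R_0=m^2\lambda_1+x_b\lambda_2+y_b\lambda_3+x_by_b\lambda_4,\qquad R_1=n\lambda_4-\lambda_1,\nonumber\\
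R_2=-\lambda_2-y_b\lambda_4,\qquad R_3=-\lambda_3-x_b\lambda_4 .
\end{gather}
We sum over $r_\pm$ using $r_\pm^\mu\simeq\frac12k^\mu\pm\Delta^\mu$ and $r_\pm^\nu\simeq\frac12q^\nu\pm\Delta^\nu$. The second line of Eq.~\eqref{eq:partial} becomes a combination of $\mathsf g$ and $E(q,k)$. Together with the first two classes, the $u$-independent coefficients of these two tensors are
\begin{align}
G={}&\tilde\alpha+D_h\alpha-\chi_V\delta(M^2-2m_h^2)+\tfrac12\omega_1sm^2\nonumber\\
&+\sum_b\big[\lambda_2+\lambda_3+\tfrac12\lambda_4(M^2+n+m_b^2-m_h^2)\big],\\
\hat G={}&\tilde\beta+D_h\beta_V-\omega_2(M^2-2m_h^2)-\tfrac12\omega_1(M^2+n)+\sum_b\lambda_4 .
\end{align}

We label the terms without a vector pole by $b=0$, and set
\begin{equation}
\psi_b=\frac1{1-\xi_b^2z^2},\qquad\xi_0=0,\qquad\xi_{V}=\frac{u_0}{a_{V}},\qquad\xi_{\gamma}=\frac{u_0}{a_{\gamma}} .
\end{equation}
We have $\xi_b<1$ because $r_\pm^2\ge(m+m_h)^2$. The complete tensor is
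\begin{equation}
\mathcal T=\sum_{b=0,V,\gamma}\psi_b\Big[(\tau_0+\tau_5u^2)\,\mathsf g+\tau_1\,kq+u\tau_2\,k\Delta+u\tau_3\,\Delta q+\tau_4\,\Delta\Delta\Big]_b ,\label{eq:tensor}
\end{equation}
with the $z$-independent coefficients of Table~\ref{tab:tau}. No expansion in the couplings has been made.

\begin{table}[t]
\centering\renewcommand{\arraystretch}{2.1}\small
\begin{tabular}{c|cccccc}\hline
$b$&$\tau_0$&$\tau_1$&$\tau_2$&$\tau_3$&$\tau_4$&$\tau_5$\\\hline
$0$&$G+n\hat G$&$\frac12\chi_V\eta-\hat G$&$-\omega_1$&$-\omega_1$&$2\chi_V\eta+2n\omega_1$&$\frac12\omega_1$\\
$V,\gamma$&$\dfrac{2R_0}{a_b}$&$\dfrac{R_1+2R_2+2R_3}{2a_b}$&$-\dfrac{R_1+2R_3}{a_b^2}$&$-\dfrac{R_1+2R_2}{a_b^2}$&$\dfrac{2R_1}{a_b}$&$0$\\[4pt]\hline
\end{tabular}
\caption{Coefficients in Eq.~\eqref{eq:tensor}. For $W^\pm hh$ the value $b=\gamma$ is omitted.}\label{tab:tau}
\end{table}

\subsection{Angular integration}\label{sec:angular}

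In the $hh$ rest frame we choose $\vec q=\vec k=(0,0,\ell/M)$ and $\Delta=d\,(0,\sin\theta,0,\cos\theta)$. The transverse polarisations are $e_x$ and $e_y$. The longitudinal ones are
\begin{equation}
e_q=\frac{(\ell,0,0,s-n)}{M\sqrt s},\qquad e_k=\frac{(\ell,0,0,n-m^2)}{Mm}.
\end{equation}
The scalar products that we need are
\begin{gather}
e_q\cdot e_k=-\frac n{m\sqrt s},\qquad e_q\cdot k=-\frac\ell{\sqrt s},\qquad e_k\cdot q=\frac\ell m,\nonumber\\
e_x\cdot\Delta=-d\sin\theta,\qquad e_q\cdot\Delta=\frac{(s-n)u}{2\ell\sqrt s},\qquad e_k\cdot\Delta=\frac{(n-m^2)u}{2\ell m}.
\end{gather}
Contracting Eq.~\eqref{eq:tensor} leaves five non-zero components,
\begin{equation}
T_i=\begin{cases}\sum_b\psi_b\,(U_{ib}+W_{ib}z^2),&i=yy,\ xx,\ LL,\\[3pt]
z\sqrt{1-z^2}\,\sum_b\psi_b\,U_{ib},&i=xL,\ Lx,\end{cases}\label{eq:five}
\end{equation}
where the first index refers to the current. For each $b$,
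\begin{align}
U_{yy}&=-\tau_0,&W_{yy}&=-u_0^2\tau_5,\nonumber\\
U_{xx}&=-\tau_0+d^2\tau_4,&W_{xx}&=-u_0^2\tau_5-d^2\tau_4,\nonumber\\
U_{xL}&=\frac{d\,u_0}{m}\Big[\ell\tau_3+\frac{n-m^2}{2\ell}\tau_4\Big],&
U_{Lx}&=\frac{d\,u_0}{\sqrt s}\Big[-\ell\tau_2+\frac{s-n}{2\ell}\tau_4\Big],
\end{align}
and
\begin{align}
U_{LL}&=-\frac{n\tau_0+\ell^2\tau_1}{m\sqrt s},\nonumber\\
W_{LL}&=\frac{u_0^2}{m\sqrt s}\Big[-n\tau_5-\frac{n-m^2}2\tau_2+\frac{s-n}2\tau_3+\frac{(s-n)(n-m^2)}{4\ell^2}\tau_4\Big].
\end{align}
This completes Eqs.~\eqref{eq:triple} and \eqref{eq:full}.

No momentum has a $y$ component, so a term with one Levi-Civita tensor contributes only when exactly one polarisation is $e_y$. Such a term does not interfere with Eq.~\eqref{eq:five} in $H$. Dimension-eight operators with a dual field strength therefore do not affect Eq.~\eqref{eq:triple} at $\mathcal O(1/\Lambda^4)$. They can affect Eq.~\eqref{eq:full}, where we omit them.

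The $z$ integral requires only $I_j^{bb'}=\int_0^1z^{2j}\psi_b\psi_{b'}\,dz$ for $j=0,1,2$. The integrals $J_j(\xi)=\int_0^1z^{2j}dz/(1-\xi^2z^2)$ obey
\begin{equation}
J_0=\frac1{2\xi}\ln\frac{1+\xi}{1-\xi},\qquad J_j=\frac1{\xi^2}\Big(J_{j-1}-\frac1{2j-1}\Big),\qquad J_j(0)=\frac1{2j+1}.
\end{equation}
Partial fractions for $b\ne b'$, and integration of $d(z^{2j+1}\psi_b)/dz$ for $b=b'$, give
\begin{equation}
I_j^{bb'}=\frac{\xi_b^2J_j(\xi_b)-\xi_{b'}^2J_j(\xi_{b'})}{\xi_b^2-\xi_{b'}^2},\qquad
I_j^{bb}=\frac12\Big[\frac1{1-\xi_b^2}-(2j-1)J_j(\xi_b)\Big].
\end{equation}
We arrive at our main result,
\begin{equation}
\boxed{\begin{aligned}
&\frac{d^2\sigma}{ds\,dM^2}=\frac{u_0}{4608\,\pi^3v^4s}\sum_{ff'}\mathcal L_{ff'}(s)\sum_{bb'}\bigg\{
\sum_{i=xL,Lx}U^f_{ib}U^{f'}_{ib'}\big(I_1^{bb'}-I_2^{bb'}\big)\\
&\quad+\sum_{i=yy,xx,LL}\Big[U^f_{ib}U^{f'}_{ib'}I_0^{bb'}+\big(U^f_{ib}W^{f'}_{ib'}+W^f_{ib}U^{f'}_{ib'}\big)I_1^{bb'}+W^f_{ib}W^{f'}_{ib'}I_2^{bb'}\Big]\bigg\}.
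\end{aligned}}\label{eq:closed}
\end{equation}
Its QCD order is that of $\mathcal L_{ff'}$. It is a polynomial in the couplings, and can be truncated according to either power counting. A cut on $m_{Vhh}$ or $m_{hh}$ that enforces the validity of the EFT changes only the integration limits.

\subsection{Checks}\label{sec:checks}

With LO HEFT couplings the tensor reduces to
\begin{equation}
\mathcal T=2m^2\chi_V\Big[(\kappa_{2V}+\kappa_VD_h)\,\mathsf g+2\kappa_V^2\sum_\pm\frac{m^2\mathsf g-r_\pm r_\pm}{r_\pm^2-m^2}\Big].\label{eq:LO}
\end{equation}
This is $\chi_V$ times the crossed $WW\to hh$ amplitude in Eq.~(3.14) of Ref.~\cite{Herrero}. Its $\kappa_{2V}^2$ term has $H=4m^4\chi_V^2[2+n^2/(sm^2)]$. This reproduces the normalisation of Eq.~(21) of Ref.~\cite{GRS}, with the propagator factor $1-m^2/s$ there read as squared.

In the terms proportional to $\lambda_3$, $\lambda_4$ and $\omega_1$, the final vector is emitted from a field strength. For $m=0$ they must vanish when $\epsilon^*\to k$. This requires
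\[
\sum_b\psi_b\big[\tau_0+n\tau_1+u^2(\tau_5+\tfrac12\tau_2)\big]=0,\qquad\sum_b\psi_b\big[n\tau_3+\tfrac12\tau_4\big]=0 .
\]
Both relations follow from Table~\ref{tab:tau}, since $a_b=n-2y_b$ and $x_b=y_b+s/2$ in this limit.

Finally, we compare the terms of $W^\pm hh$ that are linear in $C_{\varphi W}$ and contain the Higgs propagator. Here $w=\tilde w=4v^2C_{\varphi W}$, and
\begin{gather}
H\supset4m^2w\chi_V^2\Big[3n(2D_h+D_h^2)+2D_h\sum_\pm\frac{\mathcal B(r_\pm)}{r_\pm^2-m^2}\Big],\\
\mathcal B=m^2\Big[3n+2q\cdot r+2r\cdot k+\frac{n\,q\cdot r}s\Big]+n(r\cdot k-r^2)+(r\cdot k)(q\cdot r).\nonumber
\end{gather}
In the notation of Ref.~\cite{GRS}, $\mathcal B(q-p_2)=s^2(N_2-N_3)/4$. The two results agree once the quark coupling factor $\alpha_q^2+\upsilon_q^2=4$ is restored in the prefactor printed there.

\section{Results}\label{sec:results}

For numerical values we take $v^2=0.06062~{\rm TeV}^2$, $m_h=125$~GeV and $m_W=80.379$~GeV. We use the coefficients $A_i$ of Ref.~\cite{GRS}, which were computed with \texttt{PDF4LHC21\_40} at $\mu_R=\mu_F=m_{Vhh}$. They are defined by
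\begin{equation}
\sigma=A_1\kappa_W^4+A_2\kappa_W^3\kappa_\lambda+A_3\kappa_W^2\kappa_{2W}+A_4\kappa_W^2\kappa_\lambda^2+A_5\kappa_W\kappa_\lambda\kappa_{2W}+A_6\kappa_{2W}^2\label{eq:A}
\end{equation}
and are reproduced in Table~\ref{tab:A}. We quote central values only.

\begin{table}[t]
\centering\small
\begin{tabular}{llcrrrrrr}\hline
&&$\sqrt S$ [TeV]&$A_1$&$A_2$&$A_3$&$A_4$&$A_5$&$A_6$\\\hline
$W^+$&LO&13.6&0.1053&$-0.0288$&$-0.0984$&0.0324&0.1225&0.1637\\
&NNLO&13.6&0.1297&$-0.0357$&$-0.1235$&0.0391&0.1482&0.2001\\
&NNLO&14.0&0.1372&$-0.0379$&$-0.1319$&0.0409&0.1552&0.2107\\\hline
$W^-$&LO&13.6&0.0497&$-0.0125$&$-0.0404$&0.0176&0.0645&0.0811\\
&NNLO&13.6&0.0598&$-0.0154$&$-0.0503$&0.0205&0.0759&0.0966\\
&NNLO&14.0&0.0637&$-0.0165$&$-0.0542$&0.0216&0.0800&0.1024\\\hline
\end{tabular}
\caption{Input coefficients in fb, from Ref.~\cite{GRS}.}\label{tab:A}
\end{table}

\subsection{HEFT}

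\paragraph{High-energy behaviour.} Set $w=\tilde w=0$ and take $s\gg m^2,m_h^2$ at fixed $M^2/s$ and $|z|<1$. Then $\ell$, $u_0$ and $a_V$ all tend to $n$, and the vector pole cancels in $T_{LL}$. Up to relative corrections of order $m^2/s$ and $m_h^2/s$ to each term,
\begin{equation}
T_{LL}\simeq-\frac n{m\sqrt s}\Big\{g^{(2)}-\kappa_Vg^{(1)}
+\frac{g^{(0)}}s\Big[2m^2(\kappa_{2V}-\kappa_V^2)-\delta\,M^2-\frac\eta2\big((s-n)z^2-n\big)\Big]\Big\}.
\end{equation}
The combinations $\kappa_{2V}-\kappa_V^2$ and $g^{(2)}-\kappa_Vg^{(1)}$ thus enter in the same way, but the second is enhanced by $s/m^2$. By Sec.~\ref{sec:EFT} it vanishes in the SMEFT at $\mathcal O(1/\Lambda^2)$. The tail of the $m_{Vhh}$ distribution therefore offers a test of the doublet hypothesis that is absent in the LO HEFT. The couplings $\delta$ and $\eta$ are distinguished from it by their dependence on $m_{hh}$ and $z$.

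\paragraph{$K$-factors.} For $W^\pm hh$ there is a single luminosity in Eq.~\eqref{eq:triple}. At fixed $m_{Whh}$, the normalised distribution in $m_{hh}$ and $z$ therefore receives no QCD correction of Drell-Yan type. In any region of these three variables,
\begin{equation}
K=\frac{\int K_{\rm DY}(s)\,d\sigma_{\rm LO}}{\int d\sigma_{\rm LO}},\qquad K_{\rm DY}=\frac{\mathcal L}{\mathcal L_{\rm LO}} .
\end{equation}
Since $H$ is a sum of squares, $K$ lies between the extrema of $K_{\rm DY}$ in that region, for all couplings and at every QCD order. Values outside this range require a truncation that makes $H$ negative somewhere.

In the LO HEFT the bound can be made numerical. Equation~\eqref{eq:A} is a quadratic form in $(\kappa_W^2,\kappa_W\kappa_\lambda,\kappa_{2W})$ with matrix
\begin{equation}
\mathsf A=\begin{pmatrix}A_1&A_2/2&A_3/2\\A_2/2&A_4&A_5/2\\A_3/2&A_5/2&A_6\end{pmatrix}.
\end{equation}
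At 13.6~TeV, Table~\ref{tab:A} gives the following leading principal minors, in powers of fb.
\begin{center}
\begin{tabular}{llccc}\hline
&matrix&first&second&third\\\hline
$W^+$&$\mathsf A_{\rm NNLO}-1.20\,\mathsf A_{\rm LO}$&$3.3\cdot10^{-3}$&$4.1\cdot10^{-7}$&$5.4\cdot10^{-10}$\\
&$1.25\,\mathsf A_{\rm LO}-\mathsf A_{\rm NNLO}$&$1.9\cdot10^{-3}$&$2.7\cdot10^{-6}$&$1.5\cdot10^{-10}$\\
$W^-$&$\mathsf A_{\rm NNLO}-1.15\,\mathsf A_{\rm LO}$&$2.6\cdot10^{-3}$&$4.3\cdot10^{-7}$&$1.9\cdot10^{-10}$\\
&$1.22\,\mathsf A_{\rm LO}-\mathsf A_{\rm NNLO}$&$8.3\cdot10^{-4}$&$8.1\cdot10^{-7}$&$1.2\cdot10^{-10}$\\\hline
\end{tabular}
\end{center}
All four matrices are positive definite. For all real $\kappa_W$, $\kappa_{2W}$ and $\kappa_\lambda$ with a non-zero cross section, we conclude that
\begin{equation}
1.20<K_{\rm NNLO}^{W^+}<1.25,\qquad1.15<K_{\rm NNLO}^{W^-}<1.22 .
\end{equation}
The rounding of Table~\ref{tab:A} changes each $\mathsf A$ by at most $10^{-4}$~fb in norm. The smallest eigenvalue of $\mathsf A_{\rm LO}$ exceeds $0.0075$~fb for $W^+$ and $0.0038$~fb for $W^-$. Rounding can thus move the limits by at most $0.031$ and $0.06$, respectively. The flat $K$-factors found in the one-parameter scans of Ref.~\cite{GRS} therefore persist on the whole parameter space, including directions of strong destructive interference.

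\subsection{SMEFT}

\paragraph{Higgs-sector operators.} Consider $C_\varphi$, $C_{\varphi\Box}$, $C_{\varphi D}$, $C_{\varphi^8}$ and $C^{(1,2)}_{\varphi^6}$. By Eqs.~\eqref{eq:scalar} and \eqref{eq:Wmatch} they lead to the tensor \eqref{eq:LO}, so Eq.~\eqref{eq:A} determines their effect on $W^\pm hh$ at the same QCD order. The map to the $\kappa$'s is the usual one between SMEFT and HEFT, see e.g.\ Ref.~\cite{Gomez}. With $\phi'=\mathcal Z^{-1/2}$ and $\phi''=-\mathcal Z_\phi/(2\mathcal Z^2)$ evaluated at $\phi_0$, the chain rule gives
\begin{gather}
\kappa_W=\frac v2\mathcal F_\phi\phi',\qquad\kappa_{2W}=\frac{v^2}2\big(\mathcal F_{\phi\phi}\phi'^2+\mathcal F_\phi\phi''\big),\nonumber\\
\kappa_\lambda=\frac{v\phi'}{\phi_0}+\frac{v\phi''}{\phi'}-\frac{2v\phi_0^3\phi'^3}{m_h^2}\big(C_\varphi+2\phi_0^2C_{\varphi^8}\big).
\end{gather}
Let $\hat c=v^2C_{\rm kin}$ and $\hat y=2v^4C_\varphi/m_h^2$. The dimension-six Lagrangian gives exactly
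\begin{equation}
\kappa_W=(1-2\hat c)^{-1/2},\qquad\kappa_{2W}=(1-2\hat c)^{-2},\qquad\kappa_\lambda=(1-\hat y)(1-2\hat c)^{-3/2}.\label{eq:kappas}
\end{equation}
The dimension-eight operators add
\begin{gather}
\Delta\kappa_W=\frac{v^4}2(5C_--C_+),\qquad\Delta\kappa_{2W}=v^4(15C_--3C_+),\nonumber\\
\Delta\kappa_\lambda=\frac{v^4}2(C_--5C_+)-\frac{4v^6}{m_h^2}C_{\varphi^8}.
\end{gather}
Define $\sigma_0=\sum_iA_i$, $S_1=2A_1+A_2+A_3$, $S_\lambda=A_2+2A_4+A_5$ and $S_2=A_3+A_5+2A_6$. Inserting the $\kappa$'s into Eq.~\eqref{eq:A} and expanding, we find
\begin{align}
\sigma={}&\sigma_0-S_\lambda\hat y+(8\sigma_0-2S_1)\hat c
+A_4\hat y^2+(2A_2-8S_\lambda)\hat c\hat y+(40\sigma_0-16S_1+4A_1)\hat c^2\nonumber\\
&-\frac{4v^6}{m_h^2}S_\lambda C_{\varphi^8}+v^4(S_1+3S_2)C^{(1)}_{\varphi^6}-\frac32v^4(S_1+S_\lambda+3S_2)C^{(2)}_{\varphi^6}+\mathcal O(\Lambda^{-6}).\label{eq:smeft}
\end{align}
Table~\ref{tab:res} lists the NNLO values. The new terms matter within the ranges considered in Ref.~\cite{GRS}. At $C_\varphi=-15~{\rm TeV}^{-2}$, for example, they raise the $W^+hh$ cross section at 13.6~TeV from $1.70$~fb to $3.65$~fb.

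\begin{table}[t]
\centering\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|rr|rr}\hline
&\multicolumn{2}{c|}{$W^+hh$}&\multicolumn{2}{c}{$W^-hh$}\\
term&13.6 TeV&14.0 TeV&13.6 TeV&14.0 TeV\\\hline
$1$&0.358&0.374&0.187&0.197\\
$C_\varphi$&$-0.0897$&$-0.0937$&$-0.0477$&$-0.0502$\\
$C_{\varphi\Box}$&0.161&0.169&0.0842&0.0887\\
$C_{\varphi D}$&$-0.0404$&$-0.0422$&$-0.0211$&$-0.0222$\\\hline
$C_\varphi^2$&0.00865&0.00905&0.00454&0.00478\\
$C_\varphi C_{\rm kin}$&$-0.0455$&$-0.0476$&$-0.0240$&$-0.0253$\\
$C_{\rm kin}^2$&0.0486&0.0509&0.0252&0.0266\\
$C_{\varphi^8}$&$-0.0109$&$-0.0114$&$-0.00579$&$-0.00609$\\
$C^{(1)}_{\varphi^6}$&0.00505&0.00529&0.00261&0.00275\\
$C^{(2)}_{\varphi^6}$&$-0.00863$&$-0.00903$&$-0.00448$&$-0.00471$\\\hline
\end{tabular}
\caption{Coefficients of the NNLO QCD cross section in fb through $\mathcal O(1/\Lambda^4)$. Wilson coefficients are in TeV$^{-2}$ at dimension six and in TeV$^{-4}$ at dimension eight.}\label{tab:res}
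\end{table}

\paragraph{Comparison at linear order.} Our $C_\varphi$ coefficients agree with Ref.~\cite{GRS}, but those of $C_{\varphi\Box}$ and $C_{\varphi D}$ do not. For $W^+hh$ at 13.6~TeV that reference finds $0.2800$ and $+0.0189$. These values cannot both be right: the two operators enter only through $C_{\rm kin}$, so the second coefficient must be $-1/4$ times the first.

The difference comes from the trilinear vertex. If $h$ is only rescaled by a constant, as in Ref.~\cite{GRS}, the potential contributes a relative correction $\hat c$ to this vertex. The term $-2\hat c\,h(\partial h)^2/v$ contributes $2\hat c(M^2+2m_h^2)/(3m_h^2)$. The total is
\begin{equation}
C_{hhh}=\hat c\;\frac{7m_h^2+2M^2}{3m_h^2}.
\end{equation}
Together with the corrections $\hat c$ and $2\hat c$ to the $WWh$ and $WWhh$ vertices in that field basis, this gives the same linear amplitude as Eq.~\eqref{eq:kappas}. In place of $2M^2$, Eq.~(47) of Ref.~\cite{GRS} has $+6M^2$ for $C_{\varphi\Box}$ and $-6M^2$ for $C_{\varphi D}$.

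In the SM, $D_hM^2/(3m_h^2)=1+D_h/3$. The extra terms therefore add $\mathcal E=4v^2(S_2+S_\lambda/3)$ to the $C_{\varphi\Box}$ coefficient and $\mathcal E/2$ to the $C_{\varphi D}$ coefficient. With $\mathcal E=0.1185$, our values become $0.2799$ and $+0.0189$, which accounts for the discrepancy within rounding. For $W^-hh$ the same shift gives $0.1455$ and $+0.0096$, again the published values.

At linear order, the $W^+hh$ cross section for $C_{\varphi\Box}=2~{\rm TeV}^{-2}$ is thus $0.68$~fb instead of $0.92$~fb. For $C_{\varphi D}=1.5~{\rm TeV}^{-2}$ it is $0.30$~fb instead of $0.39$~fb. The same vertex enters $Zhh$. There the LO HEFT coefficients of Ref.~\cite{GRS} at 13.6~TeV give $\sigma_0=0.2907$~fb and $S_1=0.1082$~fb, so the LO coefficient of $C_{\varphi\Box}$ is $0.128$ instead of $0.219$. We cannot give its NNLO value, because it involves the $t\bar thh$ vertex in $gg\to Zhh$, for which no coefficient is tabulated.

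\paragraph{The current operator.} Now add $C^{(3)}_{\varphi q}$ to $C_\varphi$ and $C_{\rm kin}$. Equation~\eqref{eq:Wmatch} gives $g_f\propto1+v^2C^{(3)}_{\varphi q}\mathcal F(h)$. Both $\alpha$ and $\tilde\alpha$ are then multiplied by $1+v^2C^{(3)}_{\varphi q}s/m_W^2$, and so is the whole tensor. This is the energy growth familiar from $Vh$ production \cite{Banerjee}. For $W^\pm hh$ we obtain, fully differentially and at every QCD order,
\begin{equation}
d\sigma=\Big(1+v^2C^{(3)}_{\varphi q}\frac{m_{Whh}^2}{m_W^2}\Big)^2\,d\sigma\big|_{C^{(3)}_{\varphi q}=0}.\label{eq:current}
\end{equation}
The linear coefficient is hence $2v^2\sigma_0\langle m_{Whh}^2\rangle_{\rm SM}/m_W^2$.

Equation~\eqref{eq:current} also differs from Ref.~\cite{GRS}. Matching the double Higgs pole in their function $f^3_{Vq}$ requires $C_{Wq}=4C^{(3)}_{\varphi q}$ with the printed prefactor, or $C_{Wq}=C^{(3)}_{\varphi q}$ if the factor 4 of Sec.~\ref{sec:checks} is restored. The value given there is $9C^{(3)}_{\varphi q}$. Moreover, the tabulated $W^+hh$ coefficient, $30.4$~fb\,TeV$^2$, would imply a root-mean-square $m_{Whh}$ of $2.1$~TeV in the SM. In the similar $Zhh$ process only $0.013$~fb, about $5\%$ of the LO rate at 13~TeV, lies above $1.1$~TeV \cite{Cappati}. One ninth of the tabulated value would correspond to $0.7$~TeV. This suggests that the coefficient is too large by about a factor of nine, but we have not evaluated the moment and do not quote a replacement.

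\section{Conclusion}\label{sec:conclusion}

We have expressed the Drell-Yan-type $Vhh$ cross section, differential in $m_{Vhh}$ and $m_{hh}$, as an elementary function multiplying the Drell-Yan luminosity. The result holds at every order in QCD. Under the assumptions of Sec.~\ref{sec:EFT}, it contains all tree-level effects of the NLO HEFT and dimension-six SMEFT Lagrangians. For $W^\pm hh$ it also covers the bosonic dimension-eight operators at $\mathcal O(1/\Lambda^4)$, and the Drell-Yan angular coefficients make it fully differential.

From this result and published integrals we obtained NNLO predictions at $\mathcal O(1/\Lambda^4)$ for six Higgs-sector operators in $W^\pm hh$, and a global bound on the LO HEFT $K$-factor. We corrected the linear $C_{\varphi\Box}$ and $C_{\varphi D}$ coefficients and found the exact dependence on $C^{(3)}_{\varphi q}$. Hadronic numbers for the other operators require a two-dimensional integration of Eq.~\eqref{eq:closed}. Electroweak loops, fermionic dimension-eight operators and higher-order operators in $gg\to Zhh$ remain to be included.

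\end{document}
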